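\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}

\begin{document}
\begin{center}
{\large {\bf Dyons' Tunneling and the Entropy Law in\\ Hot-NUT-Kerr-Newman-Kasuya Spacetime}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}

\centerline{\bf Abstract}
\baselineskip=18pt
\bigskip

We calculate the tunneling rate, with self-gravitation, of a massive particle carrying energy, angular momentum, electric charge and magnetic charge across the horizons of the Hot-NUT-Kerr-Newman-Kasuya spacetime. When the rotation and NUT parameters are held fixed, the exponent is not the change of Bekenstein-Hawking entropy, as had been claimed. It contains in addition an elliptic integral, and it is not the change of any function of state. We then let the NUT parameter and the strings on the axis respond to the emission, and determine all responses for which the horizons have an entropy. Its form is not assumed. We find that it must be the Bekenstein-Hawking entropy minus its mean over the four horizons, and that a certain discriminant must be conserved in place of the NUT parameter. For every rotating hole we give an explicit response under which the rate is exactly the exponential of the change of Bekenstein-Hawking entropy, at both the event and the cosmological horizon.

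\vfill
\newpage

\section{Introduction}\label{intro}

A black hole that emits exactly thermal radiation and then disappears leaves no record of the matter that formed it \cite{H1,H2}. If the evolution is unitary instead, the hole should have some number $e^{\mathcal S}$ of internal states. The ratio $\Gamma$ of the probabilities of an emission and of its inverse should then be $e^{\Delta\mathcal S}$, where $\mathcal S$ depends only on the state of the hole.

Kraus, Parikh and Wilczek (KPW) \cite{KW,PW} described the radiation as tunneling in a geometry whose mass decreases as the particle leaves. For spherical holes this gives $\Gamma\sim e^{\Delta S}$, with $S$ the Bekenstein-Hawking entropy. Massar and Parentani \cite{MP} related the same formula to the local dynamics of the horizon, and the method was extended to charged massive particles in the Kerr-Newman geometry \cite{ZZ,JWC}. Ali \cite{Ali} applied it to the Kerr-Newman-de Sitter spacetime with NUT and magnetic monopole parameters, the Hot-NUT-Kerr-Newman-Kasuya (H-NUT-KN-K) spacetime. He kept the rotation parameter $a$ and the NUT parameter $n$ fixed, used the first law in its Kerr-Newman form, and concluded that $\Gamma\sim e^{\Delta S}$ at the event and cosmological horizons.

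That form of the first law is known to fail when $n\neq0$ \cite{Hol,GMS}. It has since been repaired by introducing Misner string charges \cite{HKM,BGHK,BGK,RR} or a modified mass \cite{LLM}, which depend on the horizon considered. Wu and Wu \cite{WW1,WW2} instead add a work term for a secondary hair $J_n=Mn$, treated as independent of $M$ and $n$. Wu, Mann and Wu \cite{WMW} have tested such schemes on two horizons at once. None of these laws makes the tunneling exponent an entropy difference, because the additional work terms do not occur in the action of the particle.

The closest earlier work is that of Frodden and Hidalgo \cite{FH}. They added no work term, but let $n$ vary with the other parameters so that $(\dd M-\Omega\,\dd J)/T$ becomes integrable. For the vacuum Kerr-NUT metric they found $n\propto M$. They reported that they could not solve the corresponding equation with a cosmological constant. We adopt their idea, and solve the integrability problem for the charged family with a cosmological constant and arbitrary strings.

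We write the metric and the potential as
\begin{eqnarray}
\dd s^2&=&-\frac{\Delta_r}{\Sigma}(\dd t-\mathcal A\,\dd\varphi)^2
+\frac{\Sigma}{\Delta_r}\dd r^2+\frac{\Sigma}{\Delta_\theta}\dd\theta^2
+\frac{\Delta_\theta\sin^2\theta}{\Sigma}(a\,\dd t-\rho\,\dd\varphi)^2,\label{metric}\\
A&=&-\frac{Qr+Px}{\Sigma}(\dd t-\mathcal A\,\dd\varphi)
+P(\cos\theta+\gamma)\,\dd\varphi,\label{pot}
\end{eqnarray}
where $\varphi$ has period $2\pi$, $\lambda=\Lambda/3>0$, and
\begin{eqnarray}
&&x=n+a\cos\theta,\qquad \Sigma=r^2+x^2,\qquad \rho=r^2+b,\nonumber\\
&&b=a^2+n^2+2as,\qquad \mathcal A=a\sin^2\theta-2n\cos\theta+2s,\nonumber\\
&&\Delta_\theta=h-\lambda a^2\sin^2\theta+4\lambda an\cos\theta,\nonumber\\
&&\Delta_r=-\lambda r^4+\epsilon r^2-2Mr+k+y,\qquad y=Q^2+P^2,\nonumber\\
&&\epsilon=h-2\lambda a^2-6\lambda n^2,\qquad
k=(a^2-n^2)(h-\lambda a^2-3\lambda n^2).\label{defs}
\end{eqnarray}
This is the Carter-Pleba\'nski solution of the Einstein-Maxwell equations \cite{Carter,Pleb,GP}. Besides $M,a,n,Q,P$ it contains three constants that describe the axis. The constant $h$ fixes the mean conical deficit. The constant $s$ divides the Misner string between the two half-axes \cite{MR,BGHK}, and the gauge constant $\gamma$ does the same for the Dirac string. As in Bonnor's interpretation \cite{Bonnor}, time is not periodic.

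We call $h=1$, $s=\gamma=0$ the standard strings. They correspond to the spacetime of \cite{Ali}, whose factor $\chi$ we have absorbed by dividing $r,a,n$ by $\chi^{1/2}$, $Q,P$ by $\chi$ and $M$ by $\chi^{3/2}$, and multiplying $t$ by $\chi^{1/2}$. (For this normalization of the mass see \cite{GDG}.) The expressions printed in \cite{Ali} differ from (\ref{pot}) and (\ref{defs}) by terms proportional to $\lambda n$ and $Pn$. We use those which solve the field equations.

There are three results. First, the rate at fixed $a$ and $n$ is given by (\ref{rateH}) and (\ref{rateC}), which correct the result of \cite{Ali}. Secondly, when the parameters may respond to the emission, the horizons have an entropy if and only if conditions (\ref{c1})--(\ref{c3}) hold, and the rate is then (\ref{main}). Thirdly, we solve these conditions. One solution gives $\Gamma\sim e^{\Delta S}$ with $n\ne0$ for particles whose energy, angular momentum and two charges are all independent.

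The paper is arranged as follows. Section \ref{sec:2} gives the radial motion of a massive dyon in coordinates regular at both horizons. Section \ref{sec:3} derives the tunneling rate. Section \ref{sec:4} finds the responses which admit an entropy, and section \ref{sec:5} contains our concluding remarks. We set $G=c=\hbar=1$.

\section{Painlev\'e-like Coordinates and the Radial Motion}\label{sec:2}

We assume that $M>0$, that $\Delta_\theta>0$, and that $\Delta_r$ has four simple real roots $r_-<r_0<r_H<r_C$. The last three are the inner, event and cosmological horizons. For brevity we call all four roots horizons. A prime will denote $\partial/\partial r$, so that
\begin{equation}
\Delta_r'=-4\lambda r^3+2\epsilon r-2M.\label{dprime}
\end{equation}
This is positive at $r_H$ and negative at $r_C$. The area element on a horizon is $\rho\sin\theta\,\dd\theta\,\dd\varphi$, so to each root we assign the Bekenstein-Hawking entropy
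\begin{equation}
S_i=\pi(r_i^2+b).\label{SBH}
\end{equation}

Consider a particle of mass $\mu$, electric charge $q$ and magnetic charge $p$. By a duality rotation, it moves as a unit electric charge in the potential $\hat A$ obtained from (\ref{pot}) on replacing $Q$ and $P$ by
\begin{equation}
\hat Q=qQ+pP,\qquad \hat P=qP-pQ.
\end{equation}
Since $\rho-a\mathcal A=\Sigma$, the inverse metric is
\[
\Sigma\,{\rm g}^{-1}=-\frac{(\rho\,\partial_t+a\,\partial_\varphi)^2}{\Delta_r}
+\Delta_r\partial_r^2+\Delta_\theta\partial_\theta^2
+\frac{(\mathcal A\,\partial_t+\partial_\varphi)^2}{\Delta_\theta\sin^2\theta}.
\]
The Hamilton-Jacobi equation ${\rm g}^{-1}(\dd I-\hat A,\dd I-\hat A)=-\mu^2$ therefore separates \cite{Carter}. With $I=-\omega t+j\varphi+I_r(r)+I_\theta(\theta)$ and a separation constant $K$, it becomes
\begin{eqnarray}
&&\Delta_\theta\left(\frac{\dd I_\theta}{\dd\theta}\right)^2
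+\frac{[\,j-\mathcal A\omega-\hat P(\cos\theta+\gamma)]^2}{\Delta_\theta\sin^2\theta}
+\mu^2x^2=K,\nonumber\\
&&\Delta_r^2\,(I_r')^2=W^2-\Delta_r(\mu^2r^2+K),
\end{eqnarray}
where
\begin{equation}
W=\rho\,\omega-aj-\hat Qr-\nu\hat P,\qquad \nu=n-a\gamma.\label{W}
\end{equation}

To cross the horizons we choose a smooth function $F(r)$ with $F(r_H)=1$ and $F(r_C)=-1$. As Doran \cite{Doran} did for the Kerr metric, we shift both Killing coordinates:
\begin{equation}
\dd t=\dd\tau-\frac{\rho F}{\Delta_r}\dd r,\qquad
\dd\varphi=\dd\phi-\frac{aF}{\Delta_r}\dd r.
\end{equation}
The line element takes the form
\begin{eqnarray}
\dd s^2&=&-\frac{\Delta_r}{\Sigma}(\dd\tau-\mathcal A\,\dd\phi)^2
+2F(\dd\tau-\mathcal A\,\dd\phi)\,\dd r+\frac{\Sigma(1-F^2)}{\Delta_r}\dd r^2\nonumber\\
&&+\frac{\Sigma}{\Delta_\theta}\dd\theta^2
+\frac{\Delta_\theta\sin^2\theta}{\Sigma}(a\,\dd\tau-\rho\,\dd\phi)^2,
\end{eqnarray}
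which is regular at $r_H$ and $r_C$. The potential $\hat A$ acquires the term $(\hat Qr+\nu\hat P)F\,\dd r/\Delta_r$. This depends on $r$ alone, and we remove it by a gauge transformation. In the regular coordinates and gauge the radial momentum is
\begin{equation}
\partial_rI=\frac{FW\pm\sqrt{W^2-\Delta_r(\mu^2r^2+K)}}{\Delta_r}.\label{pr}
\end{equation}

At each horizon one branch of (\ref{pr}) is finite. The other describes the forbidden crossing, outward at $r_H$ and inward at $r_C$, and has a simple pole with residue $2W/|\Delta_r'|$. Passing the pole by the usual prescription \cite{PW}, we obtain for a test particle
\begin{equation}
\ln\Gamma=-2\,{\rm Im}\,I=-\frac{4\pi W(r_i)}{|\Delta_r'(r_i)|},\qquad i=H,C.\label{test}
\end{equation}
This does not depend on $\mu$, on $K$ or on the latitude of the crossing.

\section{Tunneling Process of Massive Dyons from H-NUT-KN-K Spacetime}\label{sec:3}

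We include self-gravitation by the KPW prescription, as in Eq.~(41) of \cite{Ali}. The particle is built up from infinitesimal portions, and each portion contributes (\ref{test}) in the geometry left by the preceding ones. A portion leaving the event horizon lowers $(M,J,Q,P)$ by its own $(\omega,j,q,p)$. A portion entering through the cosmological horizon raises them by the same amounts.

The prescription is complete only when we say which geometry belongs to given values of $(M,J,Q,P)$. By a {\it back-reaction law} we mean a choice of smooth functions $a,n,h,s,\gamma$ of $(M,J,y)$ on a connected open set of these charges. The electromagnetic charges enter through $y$, as duality symmetry requires. No formula for $J$ is assumed, since its definition in the presence of Misner strings is disputed. The law used in \cite{Ali} has $a=J/M$, constant $n$ and standard strings.

Define the one-forms
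\begin{equation}
\W(r)=r^2\dd M-\frac r2\,\dd y+C,\qquad
C=b\,\dd M-a\,\dd J-\nu(P\,\dd Q-Q\,\dd P).\label{WC}
\end{equation}
For one portion, $W=-\W$ at the event horizon and $W=\W$ at the cosmological horizon. The sign of $\Delta_r'$ also changes, so in both cases
\begin{equation}
\ln\Gamma_i=\int\alpha_i,\qquad \alpha_i=\frac{4\pi\,\W(r_i)}{\Delta_r'(r_i)}.\label{alpha}
\end{equation}
We define $\alpha_0$ and $\alpha_-$ by the same formula. The horizon equation gives
\[
\Delta_r'(r_i)\,\dd r_i=-(r_i^2\,\dd\epsilon-2r_i\,\dd M+\dd k+\dd y).
\]
Using this to eliminate $\dd y$ from $\W$, we find for every law
\begin{equation}
\alpha_i=\pi\,\dd(r_i^2)+\frac{2\pi B(r_i)}{\Delta_r'(r_i)},\qquad
B(r)=r^3\dd\epsilon+r\,\dd k+2C.\label{key}
\end{equation}

\subsection{Emission from the Event Horizon}\label{sec:3.1}

We first take the process of \cite{Ali}, allowing also $p\ne0$. The strings are standard, $n$ is fixed and $j=a\omega$, so that $a$ is fixed too. Then $b$, $\epsilon$ and $k$ are constant, and (\ref{key}) becomes
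\begin{equation}
\alpha_i=\dd S_i+\frac{4\pi n}{\Delta_r'(r_i)}\,(n\,\dd M-P\,\dd Q+Q\,\dd P).\label{fixed}
\end{equation}
The second term is missing from Eq.~(44) of \cite{Ali}. This is not due to the difference between the two metrics. For $a=P=0$ they differ only by a constant in $\Delta_r$, which does not affect (\ref{fixed}). The term $n^2\dd M$ agrees with the work term $n\,\dd J_n$ of \cite{WW1}.

When a fraction $u$ of the particle has left, the hole has mass $M-u\omega$ and charges $Q-uq$, $P-up$. The bracket in (\ref{fixed}) equals $-(n\omega-\hat P)\,\dd u$, and the horizon lies on the curve
\begin{equation}
\Delta_r(r)+2u(\omega r-\hat Q)+u^2(q^2+p^2)=0,\label{curve}
\end{equation}
where $\Delta_r$, $\hat Q$ and $\hat P$ are those of the initial hole. Put $R=\omega r-\hat Q+u(q^2+p^2)$. On the curve,
\begin{equation}
R^2=(\omega r-\hat Q)^2-(q^2+p^2)\,\Delta_r(r),\qquad
\frac{\dd u}{\Delta_r'+2u\omega}=-\frac{\dd r}{2R}.\label{R}
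\end{equation}
The denominator $\Delta_r'+2u\omega$ is the running value of $\Delta_r'$ in (\ref{fixed}). Hence
\begin{equation}
\Gamma_H\sim\exp\left[\Delta S_H+2\pi n(n\omega-\hat P)
\int_{r_H^{\rm in}}^{r_H^{\rm fin}}\frac{\dd r}{R}\right].\label{rateH}
\end{equation}
The branch of $R$ starts from $\omega r_H^{\rm in}-\hat Q$ and is continued along (\ref{curve}). For a charged particle $R^2$ is a quartic, so the integral is elliptic, of the first kind. By (\ref{R}) it is strictly negative. Thus $\Gamma_H\sim e^{\Delta S_H}$ holds in this process if and only if $n(n\omega-\hat P)=0$. For a neutral particle $R=\omega r$, and
\begin{equation}
\Gamma_H\sim e^{\Delta S_H}\left(r_H^{\rm fin}/r_H^{\rm in}\right)^{2\pi n^2}.\label{neutral}
\end{equation}

\subsection{Emission from the Cosmological Horizon}\label{sec:3.2}

A particle entering through the cosmological horizon is described by reversing the signs of $\omega$, $q$ and $p$ in (\ref{curve}). This reverses both $n\omega-\hat P$ and the initial value of $R$, and leaves $R^2$ unchanged. Therefore
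\begin{equation}
\Gamma_C\sim\exp\left[\Delta S_C+2\pi n(n\omega-\hat P)
\int_{r_C^{\rm in}}^{r_C^{\rm fin}}\frac{\dd r}{R}\right],\label{rateC}
\end{equation}
where $R$ starts from $\omega r_C^{\rm in}-\hat Q$.

Equation (\ref{neutral}) might suggest adding a logarithm to the entropy. For charged particles no addition can succeed. Already at $P=0$, (\ref{fixed}) and $\partial r_i/\partial Q=-2Q/\Delta_r'$ give
\begin{equation}
\dd\alpha_i=8\pi n^2Q\,\frac{\Delta_r''(r_i)}{\Delta_r'(r_i)^3}\,\dd Q\wedge\dd M.
\end{equation}
At either horizon the product of the rates of two emissions depends on their order, although the initial and final holes are the same. Such rates cannot be ratios of numbers of states.

\section{Back-Reaction Laws Admitting an Entropy}\label{sec:4}

Suppose that $\Gamma_i\sim e^{\Delta\mathcal S_i}$ for all particles, with some function of state $\mathcal S_i$. Taking the particle small, we get $\alpha_i=\dd\mathcal S_i$, so $\alpha_i$ is closed. We now find the laws for which this happens. It is enough to work where $y>0$, since the conclusions extend by continuity. There we put $Q+{\rm i}P=\sqrt y\,e^{{\rm i}\psi}$, so that the last term of $C$ is $\nu y\,\dd\psi$.

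\subsection{The Condition at One Horizon}\label{sec:4.1}

Suppose first that $a,n,h,s,\gamma$ depend on $M$ and $J$ only. This covers the Kerr-Newman-de Sitter family and the laws of \cite{Ali,FH}. Let $\alpha_i$ be closed at one horizon.

We use $r=r_i$ as a coordinate in place of $y$. At fixed $M$ and $J$ the horizon equation makes $y$ a quartic polynomial in $r$, with $y'=-\Delta_r'$. No coefficient of $\alpha_i$ depends on $\psi$. Closedness therefore requires the coefficient of $\dd\psi$, which is $-4\pi\nu y/y'$, to be constant. Since $y/y'$ depends on $r$, we must have $\nu=0$.

Now $B(r)$ contains only $\dd M$ and $\dd J$. By (\ref{key}), the terms of $\dd\alpha_i$ that contain $\dd r$ vanish only if $B/\Delta_r'$ is independent of $r$. Thus $B=\sigma\Delta_r'$ for a one-form $\sigma$ on the $(M,J)$ plane. Both sides are polynomials in $r$, and comparison with (\ref{dprime}) gives
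\[
\dd\epsilon=-4\lambda\sigma,\qquad \dd k=2\epsilon\sigma,\qquad C=-M\sigma.
\]
Eliminating $\sigma$, we arrive at three conditions:
\begin{eqnarray}
&&n=a\gamma,\label{c1}\\
&&b\,\dd M-a\,\dd J=\frac{M}{4\lambda}\,\dd\epsilon,\label{c2}\\
&&\D\equiv\epsilon^2+4\lambda k={\rm constant}.\label{c3}
\end{eqnarray}
The quantity $\D$ is the discriminant of $-\lambda r^4+\epsilon r^2+k$ as a quadratic in $r^2$. From (\ref{defs}),
\begin{equation}
\D=(h-4\lambda n^2)(h-12\lambda n^2)+16\lambda^2a^2n^2.\label{D}
\end{equation}

The same argument justifies our use of $M$ as the energy. Another choice of the energy, of the scale of time or of the rotating frame, depending on $M$ and $J$, replaces $\dd M$ in (\ref{WC}) by some one-form $\vartheta$ on the $(M,J)$ plane. Then $B$ acquires the term $2r^2(\vartheta-\dd M)$. As $\Delta_r'$ has no term in $r^2$, closedness forces $\vartheta=\dd M$.

\subsection{The Condition at Three Horizons}\label{sec:4.2}

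Next let the law depend on $y$ in any way, with $a\neq0$ on a dense set. Suppose that $\alpha_0$, $\alpha_H$ and $\alpha_C$ are closed. We show that (\ref{c1})--(\ref{c3}) follow again.

The form $\alpha_i/4\pi$ is the residue of $\W/\Delta_r$ at $r_i$. The four residues sum to zero, because $\W/\Delta_r=O(r^{-2})$. Hence $\alpha_-$ is closed too. Let $\dd$ now act at fixed $r$. It commutes with taking residues, so the rational function
\[
\dd\left(\frac{\W}{\Delta_r}\right)=\frac{\dd C}{\Delta_r}-\frac{\dd\Delta_r\wedge\W}{\Delta_r^2}
\]
has no residues. Its poles are at most double, and it is $O(r^{-4})$ at infinity. It is therefore equal to $(U/\Delta_r)'$, where the two-form $U$ is a polynomial of degree at most one in $r$. That is,
\begin{equation}
\dd\Delta_r\wedge\W=U\Delta_r'+(\dd C-U')\,\Delta_r.\label{U}
\end{equation}

Introduce the one-form
\begin{equation}
\eta(r)=r^2\left(\dd\epsilon-\frac{4\lambda C}{M}\right)
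+\left(\dd k+\frac{2\epsilon C}{M}\right),\label{eta}
\end{equation}
which is even in $r$. From (\ref{dprime}) and (\ref{WC}) one checks that
\[
r\,\dd\Delta_r=r\eta-2\W-\frac{\Delta_r'}{M}\,C.
\]
Also $C\wedge\W=r\,C\wedge(r\,\dd M-\frac12\dd y)$. Equation (\ref{U}) thus takes the form
\begin{equation}
\eta\wedge\W=L\,\Delta_r'+G\,\Delta_r,\label{LG}
\end{equation}
where $L$ has degree at most one in $r$ and $G$ is independent of $r$.

At a point where $a\ne0$, the forms $\dd M$, $\dd y$ and $C$ are independent. We can choose tangent vectors $v_0,v_1,v_2$ on which $\W$ takes the values $1,r,r^2$. Let $\eta_m$ be the value of $\eta$ on $v_m$, and put
\[
f_1=r\eta_0-\eta_1,\qquad f_2=r\eta_1-\eta_2.
\]
These polynomials have degree at most three. On the pairs $(v_0,v_1)$, $(v_0,v_2)$ and $(v_1,v_2)$, Eq.~(\ref{LG}) reads
\begin{eqnarray*}
f_1&=&L_1\Delta_r'+G_1\Delta_r,\\
rf_1+f_2&=&L_2\Delta_r'+G_2\Delta_r,\\
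rf_2&=&L_3\Delta_r'+G_3\Delta_r.
\end{eqnarray*}
Multiplying by $r^2$, $-r$ and $1$ and adding, we get
\[
(r^2L_1-rL_2+L_3)\,\Delta_r'+(r^2G_1-rG_2+G_3)\,\Delta_r=0.
\]
The roots of $\Delta_r$ are simple, so the quartic $\Delta_r$ divides the first bracket. That bracket has degree at most three and must vanish. It follows that $G_1=G_2=G_3=0$. Then $f_1$ and $f_2$ are multiples of the cubic $\Delta_r'$, say $f_1=c_1\Delta_r'$ and $f_2=c_2\Delta_r'$, with $c_1,c_2$ independent of $r$. The even part of the first equation and the odd part of the second give
\[
\eta_1=2Mc_1=c_2(2\epsilon-4\lambda r^2).
\]
Since $\lambda\ne0$ and $M\ne0$, we have $c_1=c_2=0$. By parity, $\eta_0=\eta_1=\eta_2=0$.

Any vector annihilated by $\W$ may be added to $v_0$, so $\eta$ vanishes on the whole tangent space. By continuity it vanishes at every point. The first bracket in (\ref{eta}) gives $C=M\,\dd\epsilon/4\lambda$. Its $\dd\psi$ component is (\ref{c1}) and the rest is (\ref{c2}). The second bracket then gives (\ref{c3}).

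\subsection{The Entropy and the Emission Rate}\label{sec:4.3}

Conversely, assume (\ref{c1})--(\ref{c3}). Then
\[
B=\left(r^3-\frac{\epsilon r}{2\lambda}+\frac{M}{2\lambda}\right)\dd\epsilon
=-\frac{\Delta_r'}{4\lambda}\,\dd\epsilon,
\]
and (\ref{key}) gives $\alpha_i=\pi\,\dd(r_i^2-\epsilon/2\lambda)$ at all four roots. The squares of the roots sum to $2\epsilon/\lambda$. Hence $\pi(r_i^2-\epsilon/2\lambda)=S_i-\bar S$, where
\[
\bar S=\tfrac14(S_-+S_0+S_H+S_C)=\pi\left(b+\frac{\epsilon}{2\lambda}\right).
\]
We have established the following.

\medskip
{\it Consider a back-reaction law with $a\ne0$ on a dense set. The exponents at the inner, event and cosmological horizons are changes of functions of state if and only if {\rm(\ref{c1})--(\ref{c3})} hold. For a law independent of $y$, these conditions are already necessary for any one horizon to have such a function. When they hold, the rates for all particles are
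\begin{equation}
\Gamma_H\sim e^{\Delta(S_H-\bar S)},\qquad \Gamma_C\sim e^{\Delta(S_C-\bar S)}.\label{main}
\end{equation}
In particular, $\Gamma\sim e^{\Delta S}$ if and only if the sum of the four entropies is conserved as well.}
\medskip

One may choose to admit only {\it aligned} particles, those with $\hat P=0$. An example is an electric particle leaving an electric hole. Then $\psi$ is fixed, and both arguments apply on the space $(M,J,y)$. The statement remains true with (\ref{c1}) omitted.

\subsection{Solutions of the Conditions}\label{sec:4.4}

We begin with three cases in which the conditions cannot be met for $n\ne0$. The first is immediate: by (\ref{c1}), a law valid for all dyons cannot contain a hole with $a=0$ and $n\ne0$. The other two use only (\ref{c2}) and (\ref{c3}), so they apply to aligned particles as well.

Let $h=1$ and $s=0$, with any definition of $J$ and any variation of $n$. On an open set where $n\ne0$ we have $b>0$, so $\dd\epsilon\ne0$ by (\ref{c2}). If $a$ vanished there identically, (\ref{D}) would make $n$, and hence $\epsilon$, constant. We may thus assume $a\neq0$. Then (\ref{D}) gives $a$ locally as a function of $n$, and (\ref{c2}) shows that $\dd n\wedge\dd M\ne0$. Divide (\ref{c2}) by $a$ and take the exterior derivative. This gives
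\[
0=a\,\dd\!\left(\frac ba\right)+\frac{\dd\epsilon}{4\lambda}=-\frac na\,\dd(an).
\]
So $an$ is constant. By (\ref{D}), $n$ is constant too, a contradiction.

Let $s=0$ and $J=Ma$, as in \cite{FH}, with any variation of $h$ and $n$. Condition (\ref{c2}) becomes $\dd(h-6\lambda n^2)=4\lambda n^2\,\dd M/M$. Thus $h$ and $n^2$ depend on $M$ alone, and by (\ref{D}) so does $a^2n^2$. Since $a=J/M$, this forces $n=0$. For $\lambda=0$ and $h=1$, by contrast, the equations $\dd k=2\sigma$ and $C=-M\sigma$ of section \ref{sec:4.1} give $n\propto M$, the solution of \cite{FH}.

When the strings are allowed to respond, there are solutions. Choose a constant $\D$ and a function $\epsilon(M,J)$. Condition (\ref{c2}) says that
\begin{equation}
a=-\frac{M}{4\lambda}\frac{\partial\epsilon}{\partial J},\qquad
b=\frac{M}{4\lambda}\frac{\partial\epsilon}{\partial M}.\label{ab}
\end{equation}
Solving (\ref{defs}) and (\ref{D}) for $h$ and $n^2$, we find
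\begin{eqnarray}
&&(h-4\lambda a^2)^2=4\epsilon^2+8\lambda a^2\epsilon+16\lambda^2a^4-3\D,\nonumber\\
&&6\lambda n^2=h-\epsilon-2\lambda a^2,\label{hn}
\end{eqnarray}
and finally
\begin{equation}
s=\frac{b-a^2-n^2}{2a},\qquad \gamma=\frac na.\label{sg}
\end{equation}
Equations (\ref{ab})--(\ref{sg}) are the general solution wherever $a\ne0$.

Take any initial hole with $h=1$, $s=0$ and parameters $M_1$, $a_1$, $n_1\neq0$. Equations (\ref{hn}) can be solved analytically near it. Indeed, the roots $r_1,\dots,r_4$ being real and distinct, we have $\epsilon>0$ and
\[
\epsilon^2-12\lambda(k+y)=\tfrac12\lambda^2\sum(r_1-r_2)^2(r_3-r_4)^2>0,
\]
where the sum runs over the three pairings of the roots. For $h=1$, (\ref{defs}) gives $\epsilon^2-12\lambda k=1-8\lambda a^2(1+\epsilon)$. Hence $8\lambda a_1^2<1$, and $h-4\lambda a^2$ is the positive square root in (\ref{hn}).

Let us now require that $\bar S$ be constant, that is, $\epsilon+2\lambda b=\epsilon_0$ for a constant $\epsilon_0$. By (\ref{ab}) this holds exactly when
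\[
b=\frac{g(J)}{M^2},\qquad a=\frac{1}{2M}\frac{\dd g}{\dd J}
\]
for some function $g$. The familiar relation $J=Ma$ selects $g=J^2+{\rm constant}$. The initial hole then fixes all the constants:
\begin{equation}
a=\frac JM,\qquad b=\frac{J^2+M_1^2n_1^2}{M^2},\qquad
\epsilon=\epsilon_0-2\lambda b,\qquad \epsilon_0=1-4\lambda n_1^2,\label{law}
\end{equation}
and $\D$ keeps its initial value. The choice $\gamma=n/a$ alters neither the metric nor the field strength; it fixes the gauge in which $j$ is measured. This proves the following.

\medskip
{\it Through every H-NUT-KN-K hole with $a_1n_1\ne0$ there passes locally exactly one law with $J=Ma$ for which $\alpha_i=\dd S_i$ at all horizons. It is given by {\rm(\ref{hn})--(\ref{law})}. Under this law
\begin{equation}
\Gamma_H\sim e^{\Delta S_H},\qquad \Gamma_C\sim e^{\Delta S_C}\label{area}
\end{equation}
for independent $\omega,j,q,p$, to all orders in these quantities.}
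\medskip

The law applies as long as $a\ne0$, the right sides of (\ref{hn}) stay positive, and the assumptions of section \ref{sec:2} hold.

There is a direct check of (\ref{area}). Under (\ref{law}), $\Delta_r=-\lambda\rho^2+\epsilon_0\rho+k_0+y-2Mr$ with the constant $k_0=-2n_1^2(1-2\lambda a_1^2-4\lambda n_1^2)$. Squaring the horizon equation gives
\begin{equation}
\frac{M^2S_i}{\pi}=\frac14\left(k_0+Q^2+P^2+\frac{\epsilon_0S_i}{\pi}
-\frac{\lambda S_i^2}{\pi^2}\right)^2+J^2+M_1^2n_1^2.\label{mass}
\end{equation}
The bracket equals $2Mr_i$. The differential of (\ref{mass}) is therefore
\[
\rho\,\dd M-a\,\dd J-\frac{r_i}{2}\,\dd y=\frac{\Delta_r'(r_i)}{4\pi}\,\dd S_i,
\]
which is $\alpha_i=\dd S_i$.

One may prefer $J=M(a+3s)$, the surface charge obtained for unequal strings in \cite{FH}. Then $s=(J/M-a)/3$, and (\ref{ab}) becomes
\begin{equation}
\frac{\partial\epsilon}{\partial M}=\frac{4\lambda}{M}
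\left(n^2+\frac{a^2}{3}+\frac{2aJ}{3M}\right),\qquad
a=-\frac{M}{4\lambda}\frac{\partial\epsilon}{\partial J},\label{pde}
\end{equation}
with $n^2$ taken from (\ref{hn}). This is a first-order equation for $\epsilon$ with an analytic right side. On $M=M_1$ we prescribe $\epsilon=1-6\lambda n_1^2-2\lambda J^2/M_1^2$. The Cauchy-Kovalevskaya theorem gives a solution near $J=M_1a_1$, and it passes through the initial hole. Thus (\ref{main}) can be realized with this angular momentum too. Only $\gamma$ now involves a division by $a$, so for aligned particles the construction includes $a_1=0$.

\section{Concluding Remarks}\label{sec:5}

We have obtained the KPW rate for massive dyons at the event and cosmological horizons of the H-NUT-KN-K spacetime. At fixed $a$ and $n$ it contains a term missed in \cite{Ali}, and it admits no interpretation as a ratio of numbers of states. Such an interpretation requires conditions (\ref{c1})--(\ref{c3}), under which $\D$ is conserved and the entropy is $S-\bar S$. The formula $\Gamma\sim e^{\Delta S}$ is recovered for rotating holes under the law (\ref{law}), without the restrictions $j=a\omega$ and $p=0$.

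For $n=0$ and standard strings we have $\D=1$, condition (\ref{c2}) holds with $J=Ma$, and $\bar S$ is constant, as is known \cite{WXM}. The result is then the usual one for the dyonic Kerr-Newman-de Sitter hole, and it reduces to that of \cite{ZZ,JWC} when $\lambda\to0$ and $P=p=0$. The argument of section \ref{sec:4.1} and its converse need only one simple real root and $\lambda\ne0$. They apply equally to the anti-de Sitter case.

For $\lambda\to0$ and $P=0$, Eq.~(\ref{mass}) becomes the squared-mass formula of Wu and Wu \cite{WW1,WMW}, with their two NUT hairs equal to $n_1$ and $M_1n_1$. In their work a change of $M$ with both hairs fixed is a formal operation that leaves the family of metrics. Here it is a path through exact solutions, along which $n$ and the strings readjust.

Our statements are made within the KPW prescription. It keeps the leading WKB exponent, omits scattering between the horizons, and assumes that the geometry stays in the family (\ref{metric}). We have found how the strings must respond if an entropy is to exist. Whether a particular material source for them responds in this way is a dynamical question that we have not addressed. The local argument of \cite{MP} would favor the laws with constant $\bar S$. Our laws restrict to $Q=P=0$, where they give integrable entropies for the Kerr-NUT-(anti-)de Sitter metric with variable strings. The classification, however, uses the emission of charge, and (\ref{neutral}) shows that other entropies can occur when only neutral particles are admitted. The accelerating Pleba\'nski-Demia\'nski metrics also remain to be treated.

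\end{document}
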